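# Margin-free inference for copula-based models with arbitrary marginal distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we show that the margin-free property of ranks, which is lost in the presence of ties, can be recovered. For a parametric copula model with unknown and arbitrary margins, we construct a randomized table whose law is close in total variation to that of the latent ranks grouped by an independent pattern. The error is uniform over all margins, and the limiting experiment has no nuisance parameter: its exact likelihood is Hoff's extended rank likelihood. Under a hypothesized copula, the ties can then be broken completely, so that every rank test of that copula designed for continuous data keeps its level asymptotically. This yields confidence sets that do not require identifiability. For Gaussian and Frank copulas, all the observed inequalities can be preserved. For Student, Clayton and Gumbel copulas, a vanishing fraction of extreme observations is Winsorized, and we prove that under tail dependence no method can preserve all of them. Finally, apart from this Winsorization, the reduction loses no information in any decision problem with bounded loss.

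## 1. Introduction

Let $X_1,\dots,X_n$ be iid vectors in $\mathbb R^d$, $d\ge2$, with distribution function $C_\theta\circ F$. Here $C_\theta$ is a copula and $F=(F_1,\dots,F_d)$ is a vector of unknown margins (Sklar, 1959). When the margins are continuous, the law of the ranks depends on $C_\theta$ only. Pseudo-likelihood estimation (Genest, Ghoudi and Rivest, 1995) and the parametric bootstrap (Genest and Rémillard, 2008) rest on this fact. When the margins have atoms, the law of the ranks depends on $F$, and $\theta$ may not even be identifiable (Genest and Nešlehová, 2007; Faugeras, 2017).

In the literature, ties are mostly handled one statistic at a time. Genest, Nešlehová and Rémillard (2017) studied the empirical multilinear copula. Nasri and Rémillard (2023), whose paper is our starting point, discussed identifiability and established the asymptotic normality of a pseudo-likelihood estimator. Their results are for a fixed $F$ under which $\theta$ is identifiable, and they left bootstrapping and goodness-of-fit open. Three general remedies have also been proposed.

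- Ties can be broken at random. The usual schemes alter the dependence (Pappadà, Durante and Salvadori, 2017; Li et al., 2020).
- The observed ties can be imposed on simulated samples (Bücher and Kojadinovic, 2015; Kojadinovic, 2017; Li et al., 2020). These authors support the method by simulations, without a proof of validity.
- One can use the extended rank likelihood of Hoff (2007). With ties, it is not the likelihood of any observed statistic; see Feldman and Gu (2026). For continuous margins and Gaussian copulas, information bounds for ranks are given by Hoff, Niu and Wellner (2014) and Segers, van den Akker and Werker (2014).

Our aim is to eliminate the margins once, for all statistics and uniformly in $F$. The margins may be discrete, singular or mixed, may have infinitely many atoms, and may change with $n$. The idea is to impute only the observations lying near the ends of the blocks of ties. They are few enough for the estimation error in the margins to be undetectable. They are also numerous enough to move the ends of the blocks to positions that no longer depend on the data.

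The article is organized as follows. Section 2 describes two obstacles created by ties. The procedure and the main results are in Section 3, and they are applied to confidence sets and goodness-of-fit in Section 4. The proofs of the theorems are in the appendices.

## 2. Ties and limitations

### 2.1. Tie patterns

Write $X_{ij}=F_j^{-1}(U_{ij})$, where $U_1,\dots,U_n$ are iid with law $C_\theta$. Let $R$ be the unobserved $n\times d$ matrix of columnwise ranks of the $U_{ij}$, and let $\Pi_\theta$ be its law. We write $\mathrm{TV}$ for the total variation distance between the laws of two random elements.

A *pattern* is a vector $T=(T_1,\dots,T_d)$ of subsets of $\{1,\dots,n-1\}$, whose elements are called *cuts*. The *table* $[R]_T$ has entries
$$
\min\{t\in T_j\cup\{n\}:t\ge R_{ij}\}.
$$
It ties the ranks that are not separated by a cut, and it determines $T$. The observed pattern $T(X)$ has a cut at $r$ in column $j$ when the $r$th and $(r+1)$th order statistics of that column differ. The observed maximal ranks are then $W=[R]_{T(X)}$.

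If $T$ is independent of $R$ and its law is free of $\theta$, the likelihood of the observation $[R]_T=w$ is proportional to
$$
L(\theta;w)=\Pi_\theta\{r:[r]_T=w\}. \tag{1}
$$
This is the extended rank likelihood. Such an experiment involves no margins and is easy to simulate.

**Definition 1.** A rank matrix $r$ is *compatible* with $X$ if $X_{ij}<X_{lj}$ implies $r_{ij}<r_{lj}$. A *tie-breaking rule* is a Markov kernel that returns a rank matrix compatible with $X$. It may depend on the copula, but not on $F$. For $1\le k\le n/2$, the *Winsorized sample* $X^{(k)}$ is obtained by clipping each column at its $k$th smallest and $k$th largest values.

### 2.2. Limitations

The first obstacle is that $T(X)$ is not independent of $R$, even asymptotically. Take two Bernoulli margins with $P(X_{1j}=0)=p_j$, and set $h=C(p_1,p_2)$. Let $p_{nj}$ and $h_n$ be the corresponding frequencies. By the delta method, the limiting covariance of $n^{1/2}\{h_n-C(p_{n1},p_{n2})\}$ and $n^{1/2}(p_{n1}-p_1)$ is
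$$
h(1-p_1)-p_1(1-p_1)\,\partial_1C(p_1,p_2)-(h-p_1p_2)\,\partial_2C(p_1,p_2),
$$
which is not zero in general. Hence (1) is not the conditional law of $W$ given $T(X)$.

The second obstacle comes from rare categories. It cannot be removed.

**Theorem 1.** *Let $C$ be a copula with positive density. Suppose that, for one of its bivariate margins $C_{12}$, the limit $\Lambda(x,y)=\lim_{s\downarrow0}C_{12}(sx,sy)/s$ exists for all $x,y\geq0$, and that $0<\Lambda(1,1)<1$. Then there is $b>0$ such that, for all large $n$, the output $R^*$ of every tie-breaking rule satisfies*
$$
\sup_F\mathrm{TV}(R^*,R)\ge b.
$$

By reflection, the same holds for upper tail dependence. The theorem therefore applies to Student, Clayton and Gumbel copulas.

## 3. Elimination of the margins

Set $\lambda(u)=\log\{u/(1-u)\}$. The parameter set $\mathcal P$ is open in a Euclidean space, and $\Theta$ is a fixed compact subset of $\mathcal P$.

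**Assumption 1.** The density $c_\theta$ is positive on $(0,1)^d$, and
$$
\ell(\theta,z)=\log c_\theta\{\lambda^{-1}(z_1),\dots,\lambda^{-1}(z_d)\}
$$
is twice continuously differentiable. On each compact subset of $\mathcal P$, its derivatives of orders one and two are bounded by $M(1+|z|)^M$ for some $M$.

The next assumption is used only in Theorem 3. Here $\Phi$ is the standard Gaussian distribution function.

**Assumption 2.** The second derivatives of $z\mapsto\log c_\theta\{\Phi(z_1),\dots,\Phi(z_d)\}$ are bounded, uniformly in $\theta\in\Theta$.

**Example 1.** Assumption 1 holds in every dimension for the Gaussian, Student (with unknown degrees of freedom), Clayton ($\theta>0$), Gumbel ($\theta>1$) and Frank ($\theta>0$) families, and for the bivariate Plackett family. The Gaussian, Frank and Plackett families also satisfy Assumption 2. See Appendix E.

Nothing is assumed about $F$. Below, $n\ge3$, and $A$ denotes constants depending only on $d$, the family and $\Theta$.

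### 3.1. The procedure

Fix an integer $1\le k\le n/2$ and set $\eta=k^{-2/9}$. Draw $\xi$ uniformly on $(0,1)$, independently of the data. The *grid intervals* are the sets
$$
\{u:\ \eta(\xi+s)\le\lambda(u)<\eta(\xi+s+1)\},\qquad s\in\mathbb Z.
$$
Those meeting $[k/n,1-k/n]$ are called *active*. For $\mathcal S\subset[0,1]$, set
$$
\Gamma(\mathcal S)=\{r\in\{1,\dots,n-1\}:\ r/n\text{ lies in an active interval that meets }\mathcal S\}.
$$
Let $\mathcal R_j$ be the closure of the range of $F_j$, and define two patterns by
$$
\hat T_j=\Gamma\{T_j(X)/n\},\qquad T^F_j=\Gamma(\mathcal R_j).
$$
The pattern $\hat T$ is observable. The pattern $T^F$ is independent of $R$ and free of $\theta$.

Let $F_{nj}(y)=(n+1)^{-1}\sum_i\mathbb I(X_{ij}\le y)$, with jumps $\Delta F_{nj}$. For $v\in(0,1)^d$, set
$$
\hat u_j(x,v)=F_{nj}(x_j-)+v_j\,\Delta F_{nj}(x_j)+\frac1{2(n+1)}.
$$
Let $\hat\theta\in\mathcal P$ be an estimator or a hypothesized value.

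1. Given the data, draw independent $\hat V_1,\dots,\hat V_n\in(0,1)^d$, where $\hat V_i$ has density proportional to $c_{\hat\theta}\{\hat u(X_i,v)\}$. Let $\hat R$ be the rank matrix of the vectors $\hat u(X_i,\hat V_i)$.
2. Keep only the table $\hat W=[\hat R]_{\hat T}$.
3. If untied ranks are wanted, draw $R^*$ from $\Pi_{\hat\theta}$ conditioned on $\{r:[r]_{\hat T}=\hat W\}$.

The matrix $\hat R$ is compatible with $X$, and $\hat T$ contains every observed cut in $[k,n-k]$. Hence $\hat W$ preserves every strict inequality in $X^{(k)}$, and $R^*$ is compatible with $X^{(k)}$.

**Remark 1.** Step 1 produces simulated residuals in the sense of Gouriéroux et al. (1987) and Liu and Zhang (2018). Step 3 draws from the constrained law of Hoff (2007). Resampling latent variables under a completely known null law is the principle of Thompson and Geyer (2007). A randomly shifted grid is a standard way to stabilize rounding (Saks and Zhou, 1999). The contribution here is Step 2, and the proof that it removes the unknown margins.

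### 3.2. Convergence in total variation

Set $\delta_n=P(|\hat\theta-\theta|>n^{-1/2}\log n)$ and $\varepsilon_n=A(\log n)^Ak^{-1/18}$. The following theorem is our main result.

**Theorem 2.** *Under Assumption 1, there is a constant $A$ such that, for all $n$ and $k$, all $\theta\in\Theta$ and all margins $F$,*
$$
\mathrm{TV}\big\{(\xi,\hat W),\ (\xi,[R]_{T^F})\big\}\le\varepsilon_n+\delta_n. \tag{2}
$$
*If $\hat\theta=\theta$, then*
$$
\mathrm{TV}(R^*,R)\le\varepsilon_n. \tag{3}
$$

Thus, up to the error in (2), $L(\theta;\hat W)$ is an exact likelihood. With $k=\lceil n^{1/2}\rceil$, for instance, $\varepsilon_n$ decreases polynomially and the Winsorized fraction is of order $n^{-1/2}$.

For a hypothesized true value, $\delta_n=0$, so identifiability plays no role. When $\theta$ is estimated, any $n^{1/2}$-consistent estimator gives $\delta_n\to0$.

Under Assumption 2, no Winsorization is needed.

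**Theorem 3.** *Suppose that Assumptions 1 and 2 hold. Take $k=\lceil\exp\{(\log\log n)^2\}\rceil$, and add all the cuts $r<k$ and $r>n-k$ to $\hat T_j$ and $T_j^F$. Then $R^*$ is compatible with $X$, and (2) and (3) hold for all large $n$ with*
$$
\varepsilon_n=A\,\frac{\log\log n}{(\log n)^{1/2}}.
$$

Theorems 1 and 3 give a dichotomy for the families of Example 1. A tie-breaking rule that reproduces the law of continuous ranks uniformly over the margins exists if and only if there is no tail dependence.

### 3.3. Absence of information loss

The table also contains all the information in $X^{(k)}$ that survives a small perturbation of the margins. Set $m=\lceil nk^{-1/18}\rceil$. Let $B_1<\dots<B_m$ be uniform order statistics, with $B_0=0$ and $B_{m+1}=1$. Let $G_1,\dots,G_d$ be independent copies of the function that linearly interpolates the points $(l/(m+1),B_l)$.

The random margins $G_j\circ F_j$ have the same null sets as $F_j$, and they are within $O_P(m^{-1/2})$ of $F_j$ in the uniform norm. Their law does not involve $\theta$. Given $G$, let $X'$ be a sample of size $n$ with copula $C_\theta$ and these margins.

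**Theorem 4.** *Under Assumption 1, for every $F$ there is a Markov kernel, not depending on $\theta$, that transforms $[R]_{T^F}$ into a sample $\tilde X$ satisfying*
$$
\sup_{\theta\in\Theta}\mathrm{TV}(\tilde X,X'^{(k)})\le\varepsilon_n':=A(\log n)^Ak^{-1/36}.
$$

**Corollary 1.** *Suppose that Assumption 1 holds, and consider a decision problem about $\theta\in\Theta$ with loss in $[0,1]$. For every $F$ and every procedure $\psi$ based on the Winsorized sample, there is a procedure based on $\hat W$ with the following property. For every $\theta$, its risk at $(\theta,F)$ exceeds the average over $G$ of the risk of $\psi$ at $(\theta,G\circ F)$ by at most $\varepsilon_n+\varepsilon_n'+\delta_n$.*

*Proof.* Apply the kernel of Theorem 4 to $\hat W$, then apply $\psi$, and use (2). ∎

In the limiting experiment, Bayes rules are computed from (1) and do not depend on $F$. Applied to $\hat W$, they therefore match the Bayes risk of any such $\psi$, up to the same errors.

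## 4. Example of application

For each $\theta$, take any rank test of the hypothesis that the copula is $C_\theta$, with size $\beta\in(0,1)$ for continuous margins. Apply it to the matrix $R^*$ obtained with $\hat\theta=\theta$. Let $\mathcal C_n$ be the set of values $\theta\in\Theta$ that are not rejected.

**Corollary 2.** *Under Assumption 1,*
$$
\sup_{\theta\in\Theta}\ \sup_F\ \big|P_{\theta,F}(\theta\in\mathcal C_n)-(1-\beta)\big|\le\varepsilon_n .
$$
*Suppose further that $k=\lceil n^{1/2}\rceil$ and that the tests reject for large values of $\|C_n^*-C_\theta\|_\infty$, where $C_n^*(u)=n^{-1}\sum_i\mathbb I(R_i^*\le nu)$. Then, uniformly over all laws $H$ of the data, with margins $F$,*
$$
\sup_{\theta\in\mathcal C_n}\|C_\theta\circ F-H\|_\infty=O_P(n^{-1/2}).
$$

*Proof.* The first claim follows from (3). For the second, recall that the empirical distribution function is within $O_P(n^{-1/2})$ of the true one, uniformly over all laws on $\mathbb R^d$ (Kiefer, 1961). Since copulas are Lipschitz, the critical values are $O(n^{-1/2})$, uniformly in $\theta$.

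Let $r_j=\#\{i:X_{ij}\le x_j\}$. By compatibility, the sets $\{i:R^*_{ij}\le r_j\}$ and $\{i:X_{ij}\le x_j\}$ coincide if $k\le r_j\le n-k$. Otherwise they differ by at most $2k$ elements. Hence $C_n^*(r/n)$ is within $2dk/n$ of the empirical distribution function at $x$. Kiefer's bound and the Lipschitz property complete the proof. ∎

So $\mathcal C_n$ has asymptotically exact coverage whether $\theta$ is identifiable, weakly identifiable or not identifiable. Rejecting the family when $\mathcal C_n$ is empty gives a goodness-of-fit test of level at most $\beta+\varepsilon_n$ for all margins. Its power tends to one whenever $n^{1/2}\inf_{\theta\in\Theta}\|C_\theta\circ F-H\|_\infty\to\infty$.

**Remark 2.** Step 3 can be avoided. By (2), any statistic of $\hat W$ can be calibrated by simulating ranks from $C_\theta$ and grouping them according to $\hat T$. This is the tie-preserving bootstrap with the enlarged pattern in place of the observed one.

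## 5. Conclusion

We reduced copula-based models with arbitrary margins to an experiment without nuisance parameters, uniformly over the margins, and we showed that tail dependence is what makes Winsorization necessary. The method is randomized, and the complete tie-breaking in (3) concerns a specified copula. The exponents are not optimized, and the bounds are not intended as numerical guarantees. Finite-sample performance remains to be studied. It would also be interesting to know whether (3) holds when Step 3 is applied directly to the observed table.

## Appendix A. Proof of Theorem 2

### A.1. Notation and preliminary bounds

Write $a\lesssim b$ if $a\le Ab$, and $a\lessapprox b$ if $a\le A(\log n)^Ab$. By enlarging the constant in the theorem, we may assume that $n$ is large and that $k$ exceeds any fixed power of $\log n$. Set
$$
\gamma=\eta^{1/2}=k^{-1/9},\qquad \omega(u)=u(1-u),\qquad \mathcal Z=\Big[\frac k{100n},\,1-\frac k{100n}\Big].
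$$
The terms *$\lambda$-distance* and *$\lambda$-length* refer to $|\lambda(u)-\lambda(u')|$. The set $\mathcal Z$ contains all points within $\lambda$-distance 3 of an active interval.

The squared Hellinger distance is $\mathsf H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. It is subadditive over products, and $\mathrm{TV}^2\le\mathsf H^2\le2\,\mathrm{TV}$.

For a column of the latent sample, let $N(J)$ be the number of points in $J$, and set $N(t)=N([0,t])$. By Bernstein's inequality and a union bound over endpoints in $n^{-1}\mathbb Z$, there is an event $\mathcal G$ of probability at least $1-n^{-2}$ on which, for all columns and all intervals $J$,
$$
\big|N(J)-n|J|\big|\lesssim(n|J|\log n)^{1/2}+\log n. \tag{4}
$$
On $\mathcal G$, $|\lambda\{N(t)/n\}-\lambda(t)|\lessapprox k^{-1/2}$ for $t\in\mathcal Z$.

**Lemma 1.** *Let $\delta\le\eta/4$. Outside a set of values of $\xi$ of probability $\lesssim\delta\eta^{-2}\log n$, one has $\Gamma\{\phi(\mathcal R_j)\}=\Gamma(\mathcal R_j)$ for every nondecreasing $\phi:[0,1]\to[0,1]$ such that $|\lambda\circ\phi-\lambda|\le\delta$ on $\mathcal Z$.*

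*Proof.* Consider the components of $[0,1]\setminus\mathcal R_j$ of $\lambda$-length at least $\eta/2$. At most $A\eta^{-1}\log n$ of their endpoints lie in $\mathcal Z$. Discard the values of $\xi$ for which one of these endpoints is within $\lambda$-distance $\delta$ of a grid endpoint. This has the stated probability.

By monotonicity, $\phi$ maps no point outside $\mathcal Z$ into an active interval. Suppose that an active interval $I$ meets exactly one of $\mathcal R_j$ and $\phi(\mathcal R_j)$. Then $\mathcal R_j$ has a point within $\lambda$-distance $\delta$ of $I$, but none in the open interval obtained by shrinking $I$ by $\delta$ at both ends. The latter interval lies in one of the components considered, and that component has an endpoint within $\delta$ of an endpoint of $I$. So $\xi$ was discarded. ∎

Almost surely, $T_j(X)=\{N(t):t\in\mathcal R_j\}\setminus\{0,n\}$. Lemma 1 with $\phi=N/n$ gives
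$$
P(\hat T\ne T^F)\lessapprox k^{-1/2}\eta^{-2}=k^{-1/18}. \tag{5}
$$

### A.2. The information needed to compute the table

Set $u_j(x,v)=F_j(x_j-)+v_j\Delta F_j(x_j)$ and $\mu(dx,dv)=\prod_jF_j(dx_j)\,dv_j$. Under $\mu$, the vector $u$ is uniform on the unit cube and $x_j=F_j^{-1}(u_j)$ (Rüschendorf, 2009). We may therefore write $U_i=u(X_i,V_i)$, where the pairs $(X_i,V_i)$ are iid with $\mu$-density $c_\theta(u)$. The matrices $R$ and $\hat R$ rank the pairs $(X_{ij},V_{ij})$ and $(X_{ij},\hat V_{ij})$ lexicographically.

For a value $x_j$, set $a=F_j(x_j-)$ and $b=F_j(x_j)$. Call $x_j$ *narrow* if $a$ or $b$ belongs to $\mathcal Z$ and $\lambda(b)-\lambda(a)\le2\gamma$. Call every other value *wide*. The *core* of a wide value is the interval of those $v_j$ for which $u_j$ is at $\lambda$-distance more than $2\eta$ from $\{a,b\}\cap\mathcal Z$.

Given $x$, let $E$ be the set of $v$ having some wide coordinate outside its core. Define $Y_i=V_i$ if $V_i\in E$. Otherwise, let $Y_i$ record only that $V_i\notin E$, together with the narrow coordinates of $V_i$. Define $\hat Y_i$ from $\hat V_i$ in the same way.

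On $\mathcal G$, no cut $r\in T^F_j$ separates two observations in the same core. Indeed, the $r$th latent order statistic $S_r$ would then come from that core. It is within $\lambda$-distance $\eta$ of $r/n$, hence within $2\eta$ of some $t\in\mathcal R_j\cap\mathcal Z$. Since $t\notin(a,b)$, one of $a,b$ lies between $S_r$ and $t$. This contradicts the definition of the core.

Now $(X,Y)$ determines all ranks outside the cores, and the set of consecutive ranks occupied by each core. So the event that no cut splits a core is determined by $(X,Y,\xi)$. On that event, $[R]_{T^F}$ is a function of $(X,Y,\xi)$. On the corresponding event for $\hat Y$, the same function gives $[\hat R]_{T^F}$. By (5), it is enough to prove
$$
\mathrm{TV}\{(X,Y),(X,\hat Y)\}\lessapprox\gamma^{1/2} \tag{6}
$$
up to the additive term $\delta_n$.

### A.3. Bounds for one observation

Fix $U_2,\dots,U_n$ satisfying (4), and let $N$ now count these points only. If $X_1=x$, then for $\mu$-almost all $(x,v)$,
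$$
(n+1)\hat u_j=(1-v_j)N(a)+v_jN(b)+v_j+\tfrac12 . \tag{7}
$$
Let $\Delta=b-a$ and $\hat\Delta=\{N(b)-N(a)+1\}/(n+1)$. By (4) and the concavity of $\omega^{1/2}$,
$$
|\hat u_j-u_j|\lessapprox\{\omega(u_j)/n\}^{1/2}+1/n,\qquad
|\hat\Delta-\Delta|\lessapprox(\Delta/n)^{1/2}+1/n. \tag{8}
$$

Moreover,
$$
\text{the image of }F_j(dx_j)\,dv_j\text{ under }\hat u_j\text{ has density}\lessapprox1. \tag{9}
$$
To see this, note that the unobserved values with $N(a)=r$ have total mass $\lesssim n^{-1}\log n$ by (4). This mass is spread uniformly over an interval of length $1/(n+1)$. A value observed $r\ge1$ times has mass $\lesssim(r+\log n)/n$, spread uniformly over an interval of length $(r+1)/(n+1)$. Almost every point lies in at most three of these intervals.

Set $e_j=\min[1,\{n\omega(u_j)\}^{-1/2}]$, $e=\sum_je_j$, and
$$
\sigma^2(x)=\int e^2\{c_\theta(u)+c_\theta(\hat u)\}\,dv .
$$
By (8), $e_j\lessapprox\min[1,\{n\omega(\hat u_j)\}^{-1/2}]$. Since $c_\theta$ has uniform margins, (9) yields
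$$
\int\sigma^2(x)\prod_jF_j(dx_j)\lessapprox1/n. \tag{10}
$$

Let $\mathcal B=\{u\in[n^{-2},1-n^{-2}]^d\}$. For $|\theta'-\theta|\le n^{-1/2}\log n$, set
$$
p=c_\theta(u)\,\mathbb I_{\mathcal B},\qquad q=c_{\theta'}(\hat u),\qquad P=\int p\,dv,\qquad Q=\int q\,dv .
$$
For $x$ with $P>0$, put $\bar p=p/P$ and $\bar q=q/Q$. Let $\bar p_Y$ and $\bar q_Y$ be the laws they induce for $Y_1$.

The derivatives of $\ell$ are $\lessapprox1$ when all $|z_j|\le2\log n$. In particular, $q\le2c_\theta(\hat u)$. On $\mathcal B$, we have $|\lambda(\hat u_j)-\lambda(u_j)|\lessapprox e_j$. This follows from (8) when $n\omega(u_j)$ exceeds a suitable power of $\log n$, and otherwise from the trivial bound $A\log n$. Since $e\ge n^{-1/2}$, and $e\ge1$ outside $\mathcal B$,
$$
|\log p-\log q|\lessapprox e\ \text{ on }\mathcal B,\qquad |p-q|\lessapprox e\,(p+q)\ \text{ everywhere}. \tag{11}
$$

The next lemma is the key step. Passing from $V$ to $Y$ gains a factor $\gamma$.

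**Lemma 2.** *Uniformly in $x$ and $\theta'$, one has $P\,\mathsf H^2(\bar p_Y,\bar q_Y)\lessapprox\gamma\,\sigma^2(x)$.*

*Proof. Normalization.* Let $\rho(s,t)=|s-t|/(s+t)=\tanh\{|\log(s/t)|/2\}$. Then $\rho(\bar p,\bar q)\le\rho(p,q)+\rho(P,Q)$. By (11) and the Cauchy–Schwarz inequality, $\rho(P,Q)\lessapprox\sigma(P+Q)^{-1/2}$. Hence
$$
|\bar p-\bar q|\lessapprox\tilde e\,(\bar p+\bar q),\qquad \tilde e=e+\sigma(P+Q)^{-1/2}. \tag{12}
$$
Put $\tau^2=\int\tilde e^2(\bar p+\bar q)\,dv$. Then $P\tau^2\lessapprox\sigma^2$. This is immediate if $Q\ge P/2$. Otherwise $\rho(P,Q)\ge1/3$, so $P\lessapprox\sigma^2$, and one uses $e\le d$. It therefore suffices to show that $\mathsf H^2(\bar p_Y,\bar q_Y)\lessapprox\gamma\tau^2$.

*Wide coordinates.* Suppose that $x_j$ is wide and that $a\in\mathcal Z$; the case of $b$ is symmetric. The strip $\lambda(a)\le\lambda(u_j)\le\lambda(a)+\gamma$ lies inside $[a,b]$. When $v_j$ moves within this strip, $\lambda(\hat u_j)$ varies by at most $2\gamma$ and $\mathbb I_{\mathcal B}$ is constant. So $p$, $q$ and $\tilde e$ vary by bounded factors. The part outside the core is a fraction $\lesssim\eta/\gamma=\gamma$ of the strip. Summing over the endpoints and using (12), we get
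$$
\int_E\bar p\lesssim\gamma,\qquad\int_E(\sqrt{\bar p}-\sqrt{\bar q})^2\lessapprox\gamma\tau^2. \tag{13}
$$

*Narrow coordinates.* If $x_j$ is narrow, then $\mathbb I_{\mathcal B}$ does not depend on $v_j$, $\Delta\lesssim\gamma\omega(u_j)$, and $e_j\lesssim k^{-1/2}\le\gamma^{1/2}$. The derivatives of $\lambda(u_j)$ and $\lambda(\hat u_j)$ with respect to $v_j$ are $\Delta/\omega(u_j)$ and $\hat\Delta/\omega(\hat u_j)$. By (8),
$$
\Big|\frac{\hat\Delta}{\omega(\hat u_j)}-\frac{\Delta}{\omega(u_j)}\Big|
\lessapprox\gamma^{1/2}e_j+e_j^2+\gamma e_j\lesssim\gamma^{1/2}e_j .
$$
Consequently $|\partial_{v_j}\log q|\lessapprox\gamma$ everywhere. On $\mathcal B$, the bounds on the derivatives of $\ell$ also give
$$
|\partial_{v_j}\log p|\lessapprox\gamma,\qquad|\partial_{v_j}(\log p-\log q)|\lessapprox\gamma^{1/2}e .
$$
Together with (12), this yields
$$
|\partial_{v_j}(\bar p-\bar q)|\lessapprox\gamma^{1/2}\tilde e\,(\bar p+\bar q). \tag{14}
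$$

*Conclusion.* Write $v=(s,t)$, where $s$ collects the narrow coordinates. Let $f(s)$ and $g(s)$ be the integrals of $\bar p$ and $\bar q$ over the values of $t$ in the product of the cores. Then
$$
\mathsf H^2(\bar p_Y,\bar q_Y)\le\int_E(\sqrt{\bar p}-\sqrt{\bar q})^2+\int\frac{(f-g)^2}{f}\,ds .
$$
Both $\bar p$ and $\bar q$ vary by bounded factors in $s$, and $\int f\ge1/2$. Hence $f\gtrsim1$ and $\int(\bar p+\bar q)\,dt\lesssim1$. Poincaré's inequality on the unit cube gives
$$
\int(f-g)^2\le\Big\{\int(f-g)\Big\}^2+\int|\nabla(f-g)|^2 .
$$
The first term equals $\{\int_E(\bar p-\bar q)\}^2$, which is at most $4\int_E(\sqrt{\bar p}-\sqrt{\bar q})^2$. The second is $\lessapprox\gamma\tau^2$, by (14) and the Cauchy–Schwarz inequality in $t$. Now apply (13). ∎

### A.4. End of the proof

Given $X$, the $Y_i$ are independent, and so are the $\hat Y_i$. Let $\mathsf H_i^2$ be the squared Hellinger distance between the conditional laws of $Y_i$ and $\hat Y_i$. Let $\mathcal A=\{|\hat\theta-\theta|\le n^{-1/2}\log n\}$.

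The density of $X_1$ with respect to $\prod_jF_j$ is $P_0=\int c_\theta(u)\,dv$, and $\int(P_0-P)\prod_jF_j(dx_j)\le2dn^{-2}$. On $\mathcal A$, the triangle inequality gives
$$
P_0\,\mathsf H_1^2\lesssim(P_0-P)+\sup_{\theta'}P\,\mathsf H^2(\bar p_Y,\bar q_Y).
$$
By Lemma 2, (10) and exchangeability, $\mathbb E\big(\mathbb I_{\mathcal A}\sum_i\mathsf H_i^2\big)\lessapprox\gamma$. This proves (6), and hence (2).

Finally, $T^F$ is independent of $R$. So Step 3, applied to $[R]_{T^F}$ with $\hat\theta=\theta$, returns a matrix with law exactly $\Pi_\theta$. Since a Markov kernel does not increase total variation, (3) follows. ∎

## Appendix B. Proof of Theorem 3

Compatibility holds because $\hat T$ now contains $T(X)$. Let $D_0$, $D_1$ and $D_2$ be the sets where $\min_j\min(u_j,1-u_j)$ is smaller than $1/(kn)$, $2k/n$ and $k^2/n$, respectively.

Delete from each core the points with $u_j\notin[2k/n,1-2k/n]$. The cores are still intervals, and on $\mathcal G$ the added cuts do not split them. The new set $E$ is contained in the union of the old one and $D_1$. The last step of Lemma 2 now gives
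$$
\mathsf H^2(\bar p_Y,\bar q_Y)\lesssim(\log n)^A\gamma\tau^2+\int_{D_1}(\sqrt{\bar p}-\sqrt{\bar q})^2+\mathsf H^2(\bar p,\bar q)\int_{D_1}\bar p .
$$
Indeed, that step applies if $\int_{D_1}\bar p\le1/4$, and otherwise the last term alone is enough.

Write $h^2=\int(\sqrt p-\sqrt q)^2dv=h_1^2+h_2^2$, where $h_1^2$ is the integral over $D_2$. By (11), $h_2^2\lessapprox P/k^2$. If $h_1^2<P/8$, then $h^2\le P/4$, so $Q\ge P/4$ and
$$
|\sqrt{\bar p}-\sqrt{\bar q}|\lesssim P^{-1/2}\big(|\sqrt p-\sqrt q|+h\sqrt{\bar p}\big).
$$
If $h_1^2\ge P/8$, use $\mathsf H^2\le2$. In both cases,
$$
P\,\mathsf H^2(\bar p_Y,\bar q_Y)\lesssim h_1^2+(\log n)^A\Big(\gamma\sigma^2+k^{-2}\int_{D_1}p\,dv\Big). \tag{15}
$$
The last term integrates to $\lessapprox\gamma/n$. It remains to bound the integral of $h_1^2$.

First, $\int_{D_0}(p+q)\,d\mu\lessapprox1/(kn)$. For $q$, fix the extreme coordinate $j$, apply (9) to the other coordinates, and use $\int c_\theta(u)\,du_{-j}\le1$. This last inequality holds for every $u_j$, by continuity and Fatou's lemma.

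Outside $D_0$, set $\tilde u_j=\hat u_j$ if $\min(u_j,1-u_j)\le k^3/n$, and $\tilde u_j=u_j$ otherwise. Then $|\log q-\log c_\theta(\tilde u)|\lessapprox k^{-3/2}$. Put $\zeta_j=\Phi^{-1}(\tilde u_j)-\Phi^{-1}(u_j)$. For $1/(kn)\le u_j\le k^3/n$, Mills' ratio and (8) give
$$
|\zeta_j|\lesssim(\log n)^{-1/2}\,|\log(\hat u_j/u_j)|\lesssim1. \tag{16}
$$
The upper tail is symmetric.

Let $g_j$ be the $j$th partial derivative of the function in Assumption 2, evaluated at $\Phi^{-1}(u)$. Taylor's formula gives $|\log\{c_\theta(\tilde u)/c_\theta(u)\}|\le\sum_j|\zeta_j|(|g_j|+A)$. Hence, outside $D_0$,
$$
(\sqrt p-\sqrt q)^2\lesssim c_\theta(u)\Big\{\sum_j\zeta_j^2\exp(A|g_j|)+(\log n)^Ak^{-3}\Big\}. \tag{17}
$$
The last term integrates over $D_2$ to $\lessapprox1/(kn)$.

Shifting $\Phi^{-1}(u_j)$ by $t$ multiplies $c_\theta(u)$ by at least $\exp(tg_j-At^2)$. Integration over $u_{-j}$ shows that $\int\exp(tg_j)\,c_\theta(u)\,du_{-j}\le\exp(At^2)$ for all real $t$. As $\zeta_j$ depends only on $(x_j,v_j)$, the $j$th term in (17) integrates to $\lesssim\int\zeta_j^2\,F_j(dx_j)\,dv_j$, taken over the two tail ranges of (16).

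We finally average over $U_2,\dots,U_n$. By (7), $Z=(n+1)\hat u_j\ge1/2$ is the sum of $v_j+1/2$ and $n-1$ iid variables in $[0,1]$ with mean $u_j$. With $s=(n+1)u_j$, we claim that $\mathbb E\log^2(Z/s)\lesssim1/s$.

- If $s\le1$, use $\log^2(Z/s)\lesssim1+Z/s$.
- If $s>1$, use $\log^2(Z/s)\lesssim(Z-s)^2/s^2$ on $\{Z\ge s/4\}$. The complement has probability $\lesssim\exp(-s/A)$ by Chernoff's bound, and there $\log^2(Z/s)\le\log^2(2s)$.

By (16), the remaining contribution is therefore
$$
\lesssim\frac1{\log n}\int_{1/(kn)}^{k^3/n}\frac{du}{nu}=\frac{4\log k}{n\log n}.
$$
All these bounds are uniform in $\theta'$. As in Appendix A.4, the total error is at most $\delta_n+A(\log k/\log n)^{1/2}+A(\log n)^Ak^{-1/18}$, which proves the theorem. ∎

## Appendix C. Proof of Theorem 4

Set $\alpha=k^{-1/18}$, and realize $X'_{ij}=F_j^{-1}\{G_j^{-1}(U_{ij})\}$ with $G$ independent of $U$. Let $D_j$ be the sorted $j$th column of $X'^{(k)}$. Its law does not depend on $\theta$. We show that $D=(D_1,\dots,D_d)$ is almost independent of $R$. Hiding order statistics by a random increasing map is an idea found, for instance, in Gravin, Sun and Tang (2023); here the map must stay close to the identity.

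Fix $j$. Let $S_1<\dots<S_n$ be the latent order statistics, let $M_r$ be the number of points $B_1,\dots,B_m$ below $S_r$, and set $\bar r=\min(r,n+1-r)$. Call a cell $(B_l,B_{l+1})$ *inner* if it contains some $S_r$ with $\bar r\ge k$. Then $D_j$ is a function of $M=(M_r)$ and of the relative positions of the points inside the inner cells.

Redraw these points independently and uniformly in their cells. This gives order statistics $S^\flat$ such that $(S^\flat,B)$ has the same law as $(S,B)$. Let $Z_1<\dots<Z_{n+m}$ be the pooled order statistics of $S^\flat$ and $B_1,\dots,B_m$. They are independent of $M$. Given $M$, they are also independent of the original relative positions in the inner cells. Thus $Z$ is independent of $(M,D_j)$.

We have $S_r^\flat=Z_{r+M_r}$. Set $S_r^\sharp=Z_{r+m_r}$, where $m_r$ is the integer nearest to $\mathbb EM_r$. Then $S^\sharp$ is independent of $D_j$.

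Outside an event of probability $\lesssim1/n$, the bound (4) and its analogue for $B$ hold, and all cells have length $\lessapprox1/(\alpha n)$. Then
$$
\sum_r\{\lambda(S_r)-\lambda(S_r^\flat)\}^2\lessapprox\sum_r\{\alpha\max(\bar r,k)\}^{-2}\lesssim\alpha^{-2}k^{-1}\le\alpha .
$$
Next, for $a<b$, $\log Z_b-\log Z_a$ is distributed as $\sum_{l=a}^{b-1}\mathcal E_l/l$, with iid standard exponential $\mathcal E_l$. A symmetric formula holds for $\log(1-Z)$. Also, $M_r$ is beta-binomial and integer-valued, so $\mathbb E(M_r-m_r)^2\le4\operatorname{Var}M_r\lesssim\alpha\bar r$. Therefore
$$
\mathbb E\sum_r\{\lambda(S_r^\flat)-\lambda(S_r^\sharp)\}^2\lesssim\sum_r\alpha/\bar r\lesssim\alpha\log n .
$$

Let $O_r$ collect the other latent coordinates of the observation with rank $r$ in column $j$. Given $(S,B,S^\flat)$, the $O_r$ are independent, and $O_r$ has the conditional density $c_\theta(\cdot\mid S_r)$. Let $O^\sharp_r$ be drawn with $S_r^\sharp$ in place of $S_r$. Then $O^\sharp$ is independent of $D_j$. By Assumption 1,
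$$
\mathsf H^2\{c_\theta(\cdot\mid s),c_\theta(\cdot\mid s')\}\lessapprox\{\lambda(s)-\lambda(s')\}^2+b(s)+b(s'),
$$
where $b(s)=P(U_1\notin[n^{-2},1-n^{-2}]^d\mid U_{1j}=s)$. The $S_r^\sharp$ are distinct members of the pooled uniform sample, so $\mathbb E\sum_r\{b(S_r)+b(S_r^\sharp)\}\lesssim1/n$. It follows that
$$
\mathrm{TV}\{(D_j,O),(D_j,O^\sharp)\}\lessapprox\alpha^{1/2}.
$$

The matrix $R$ and the columns $D_l$, $l\ne j$, are functions of $O$, of the $G_l$ with $l\ne j$, and of the $j$th column of $R$. The last two are independent of $(D_j,O)$. So we may replace $D_j$ by an independent copy at a cost $\lessapprox\alpha^{1/2}$. Doing this for each $j$ gives
$$
\mathrm{TV}\{(R,D),(R,D')\}\lessapprox\alpha^{1/2}=k^{-1/36},
$$
where $D'$ has independent columns distributed as the $D_j$, and is independent of $R$.

The cuts of $D_j$ lie in $[k,n-k]$ and have the form $N\{G_j(t)\}$ with $t\in\mathcal R_j$. By (4) for both samples, Lemma 1 applies to $\phi=N\circ G_j/n$ with $\delta\lessapprox(\alpha k)^{-1/2}$. So these cuts all belong to $T_j^F$, except with probability $\lessapprox(\alpha k)^{-1/2}\eta^{-2}=k^{-1/36}$. When they do, $X'^{(k)}_{ij}$ is the entry of $D_j$ indexed by $w_{ij}$, where $w=[R]_{T^F}$.

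The required kernel draws $D'$ and lets $\tilde X_{ij}$ be the entry of $D'_j$ indexed by $w_{ij}$. ∎

## Appendix D. Proof of Theorem 1

Write $C$ for $C_{12}$. Let $\mathcal E$ be the event that the observation of rank 1 in the first column has rank 2 in the second. Its probability for $R$ is
$$
\pi_n=n(n-1)\int\{v-C(u,v)\}\{1-u-v+C(u,v)\}^{n-2}\,dC(u,v).
$$
The functions $nC(\cdot/n,\cdot/n)$ converge locally uniformly to $\Lambda$, and the associated measures converge vaguely. Hence
$$
\liminf_n\pi_n\ge\int(y-\Lambda)\exp(-x-y+\Lambda)\,d\Lambda .
$$
If this integral and its analogue with the columns exchanged both vanished, then $x=y=\Lambda(x,y)$ would hold $d\Lambda$-almost everywhere. The measure $d\Lambda$ is nonzero and gives no mass to the axes, so homogeneity would give $\Lambda(1,1)=1$. After exchanging the columns if necessary, we thus have $\liminf_n\pi_n>0$.

For $0\le t<1$, choose the margins so that
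$$
X_{i1}=\mathbb I(U_{i1}>t/n),\qquad X_{i2}=h_t(U_{i2}),
$$
and the other coordinates are constant. Here $h_t$ is the conditional distribution function of $U_{i2}$ given $U_{i1}>t/n$, which is continuous and strictly increasing. Let $\varepsilon=\sup_F\mathrm{TV}(R^*,R)$, and split according to the number of zeros in the first column.

With no zero, the data have the same conditional law as for $t=0$. In that case $R^*\in\mathcal E$ has probability at most $\pi_n+\varepsilon$. Two or more zeros have probability at most $t^2/2$. With exactly one zero, compatibility implies that $R^*\in\mathcal E$ only if this observation has rank 2 in the second column. That has probability at most
$$
b_n(t)=n\int_{u\le t/n}(n-1)v(1-v)^{n-2}\,dC(u,v)\le9n\int_{u\le t/n}nv\exp(-nv)\,dC(u,v).
$$
Split the last integral at $nv=t^{1/2}$ and $nv=t^{-1/2}$. For small $t$, this gives
$$
\limsup_nb_n(t)\le9t\big\{t^{1/2}+t^{-1/2}\exp(-t^{-1/2})+\Lambda(1,t^{-3/2})-\Lambda(1,t^{-1/2})\big\}.
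$$
The right side is $o(t)$ as $t\downarrow0$, because $\Lambda(1,\cdot)$ is monotone and bounded.

We obtain $\pi_n-\varepsilon\le\exp(-t)(\pi_n+\varepsilon)+b_n(t)+t^2/2$, and so
$$
2\varepsilon\ge\{1-\exp(-t)\}\pi_n-b_n(t)-t^2/2 .
$$
For a small fixed $t$, the right side is bounded away from zero for all large $n$. ∎

## Appendix E. Application to copula families

Call a function of $(\theta,z)$ *tame* if it and its derivatives up to order two grow at most polynomially in $z$, locally uniformly in $\theta$. Let $\mathcal L$ be the class of positive functions with tame logarithm. This class is closed under sums, products, and powers whose exponents are smooth in $\theta$. With $u_j=\lambda^{-1}(z_j)$ and $y_j=-\log u_j$, both $u_j$ and $y_j$ are tame and belong to $\mathcal L$. Assumption 1 holds whenever $c_\theta\in\mathcal L$.

*Frank and Plackett.* The function $\log c_\theta$ is smooth in $(\theta,u)$ up to the boundary of the cube. Both assumptions follow.

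*Clayton.* The density is proportional to $\prod_ju_j^{-\theta-1}\{1+\sum_j(u_j^{-\theta}-1)\}^{-d-1/\theta}$, and $u_j^{-\theta}-1=\theta y_j\int_0^1\exp(s\theta y_j)\,ds\in\mathcal L$.

*Gumbel.* Let $S=(\sum_jy_j^\theta)^{1/\theta}$. It belongs to $\mathcal L$ and has polynomial growth, so it is tame. The density is
$$
\theta^d\exp(-S)\,S^{-d\theta}\sum_{l=1}^da_l(\theta)S^l\ \prod_j\frac{y_j^{\theta-1}}{u_j},
$$
with smooth positive coefficients $a_l$ (Hofert, Mächler and McNeil, 2012). Hence it belongs to $\mathcal L$.

*Gaussian and Student.* Let $g$ be the standard Gaussian density, or the density proportional to $(\cosh s)^{-\nu}$. Let $K$ be its distribution function. The derivatives of $\log K(s)$ and $\log\{1-K(s)\}$ are combinations of truncated moments of derivatives of $\log g$, so $\lambda\circ K$ is tame. It vanishes at 0, and its derivative is at least $2g(0)$ by symmetry and log-concavity. By implicit differentiation, $s_j=K^{-1}(u_j)$ is tame.

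For the Gaussian copula, $\log c_\theta$ is a quadratic polynomial in $s$, which gives both assumptions. For the Student copula with inverse correlation matrix $\Omega$, the quantile of order $u_j$ is $\nu^{1/2}\sinh s_j$. Up to a smooth function of $\theta$,
$$
\log c_\theta=(\nu+1)\sum_j\log\cosh s_j-\frac{\nu+d}2\log\{1+(\sinh s)^\top\Omega\sinh s\}.
$$
The logarithms have bounded first and second derivatives in $(s,\Omega)$, locally uniformly in $\Omega$. So $\log c_\theta$ is tame.

## References

Bücher, A. and Kojadinovic, I. (2015). An overview of nonparametric tests of extreme-value dependence and of some related statistical procedures. In *Extreme Value Modeling and Risk Analysis*. Chapman & Hall/CRC.

Faugeras, O. P. (2017). Inference for copula modeling of discrete data: a cautionary tale and some facts. *Depend. Model.*, 5.

Feldman, J. and Gu, Y. (2026). Identifiable Bayesian deep generative copulas with unknown layer widths for data with arbitrary marginal distributions. arXiv:2605.27523.

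Genest, C., Ghoudi, K. and Rivest, L.-P. (1995). A semiparametric estimation procedure of dependence parameters in multivariate families of distributions. *Biometrika*, 82.

Genest, C. and Nešlehová, J. (2007). A primer on copulas for count data. *ASTIN Bull.*, 37.

Genest, C., Nešlehová, J. and Rémillard, B. (2017). Asymptotic behavior of the empirical multilinear copula process under broad conditions. *J. Multivariate Anal.*, 159.

Genest, C. and Rémillard, B. (2008). Validity of the parametric bootstrap for goodness-of-fit testing in semiparametric models. *Ann. Inst. H. Poincaré Probab. Statist.*, 44.

Gouriéroux, C., Monfort, A., Renault, E. and Trognon, A. (1987). Simulated residuals. *J. Econometrics*, 34.

Gravin, N., Sun, E. and Tang, Z. G. (2023). Online ordinal problems: optimality of comparison-based algorithms and their cardinal complexity. *Proc. FOCS*.

Hofert, M., Mächler, M. and McNeil, A. J. (2012). Likelihood inference for Archimedean copulas in high dimensions under known margins. *J. Multivariate Anal.*, 110.

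Hoff, P. D. (2007). Extending the rank likelihood for semiparametric copula estimation. *Ann. Appl. Stat.*, 1.

Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli*, 20.

Kiefer, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.*, 11.

Kojadinovic, I. (2017). Some copula inference procedures adapted to the presence of ties. *Comput. Statist. Data Anal.*, 112.

Li, Y., Li, Y., Qin, Y. and Yan, J. (2020). Copula modeling for data with ties. *Stat. Interface*, 13.

Liu, D. and Zhang, H. (2018). Residuals and diagnostics for ordinal regression models: a surrogate approach. *J. Amer. Statist. Assoc.*, 113.

Nasri, B. R. and Rémillard, B. N. (2023). Identifiability and inference for copula-based semiparametric models for random vectors with arbitrary marginal distributions. arXiv:2301.13408.

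Pappadà, R., Durante, F. and Salvadori, G. (2017). Quantification of the environmental structural risk with spoiling ties: is randomization worthwhile? *Stoch. Environ. Res. Risk Assess.*, 31.

Rüschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *J. Statist. Plann. Inference*, 139.

Saks, M. and Zhou, S. (1999). $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. *J. Comput. System Sci.*, 58.

Segers, J., van den Akker, R. and Werker, B. J. M. (2014). Semiparametric Gaussian copula models: geometry and efficient rank-based estimation. *Ann. Statist.*, 42.

Sklar, A. (1959). Fonctions de répartition à $n$ dimensions et leurs marges. *Publ. Inst. Statist. Univ. Paris*, 8.

Thompson, E. A. and Geyer, C. J. (2007). Fuzzy $p$-values in latent variable problems. *Biometrika*, 94.
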